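\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\PiP}{\Pi_2^{\mathrm P}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\RInv}{\textsc{$\ell$-Layer ReLU Right-Invertibility}}
\newcommand{\Surj}{\textsc{$\ell$-Layer ReLU Surjectivity}}

\title{Complexity and Undecidability of Inverting ReLU Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

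\begin{document}
\maketitle

\begin{abstract}
Inverting a ReLU network is a basic task in inverse problems, generative modelling and control. The existence of a left inverse amounts to injectivity and can be decided in coNP. We prove that the existence of a continuous right inverse is \emph{undecidable}, already for networks $f\colon\R^5\to\R^2$ with one hidden layer and rational weights. No algorithm can even distinguish the case that some ReLU network inverts $f$ exactly from the case that every continuous map has error more than $1/8$ on the square $[-1,1]^2$. Consequently, neither the size nor the Lipschitz constant of an inverse is bounded by any computable function. Two outputs are necessary for this: with one output, the problem is PSPACE-complete.

In addition, we show that surjectivity of networks with one hidden layer is $\PiP$-complete for every fixed output dimension $m\ge2$. This confirms a conjecture of Froese, Grillo and Skutella (COLT 2025). We also answer their question on bijectivity.
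\end{abstract}

\section{Introduction}

A trained network $f\colon\R^d\to\R^m$ with rectified linear units (ReLUs) is often run backwards. One asks for the parameters that explain a measurement, the latent code that generates an image, or the control that moves a system to a target. A common approach is to train a second network $g$ for this purpose~\cite{Son92,Ard19}. It is then natural to ask whether a suitable $g$ exists at all.

There are two versions of this question. A \emph{left inverse} satisfies $g\circ f=\mathrm{id}$ and recovers the input. It exists if and only if $f$ is injective. Puthawala et al.~\cite{Put22} asked for the complexity of injectivity, and Froese, Grillo and Skutella~\cite{FGS25} proved coNP-completeness. A \emph{right inverse} satisfies $f\circ g=\mathrm{id}$ and finds an input for every desired output. This is the relevant notion when $d>m$, as in inverse kinematics.

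A right inverse requires $f$ to be surjective. For $m=1$, surjectivity is NP-complete~\cite{FGS25}. The authors of~\cite{FGS25} left the case $m\ge2$ open and conjectured that it is $\PiP$-complete. Surjectivity is not sufficient, however. Every ReLU network $g$ is continuous, so the preimages have to be chosen continuously.

\paragraph{Our Contributions.}
We classify both problems for every output dimension; see Table~\ref{tab}. All hardness results hold for a single hidden layer.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & $m=1$ & every fixed $m\ge2$\\
\midrule
surjectivity & NP-complete~\cite{FGS25} & $\PiP$-complete (Theorem~\ref{thm:surj})\\
continuous right inverse & PSPACE-complete (Theorem~\ref{thm:pspace}) & undecidable (Theorem~\ref{thm:main})\\
\bottomrule
\end{tabular}
\caption{Complexity for $\ell$-layer ReLU networks $f\colon\R^d\to\R^m$, for every $\ell\ge2$.}
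\label{tab}
\end{table}

In Section~\ref{sec:undec} we prove our main result: right-invertibility is undecidable for networks $\R^5\to\R^2$ with one hidden layer (Theorem~\ref{thm:main}). For shallow networks of fixed dimension, injectivity and verification are solvable in polynomial time by listing the linear regions. So the difficulty is not caused by depth or dimension. Nor is it caused by exactness, since it persists for a constant error on a fixed square. It follows that there are invertible shallow networks for which even a rough inverse has uncomputably many neurons and an uncomputably large Lipschitz constant (Corollary~\ref{cor:growth}).

In Section~\ref{sec:pspace} we show that the output dimension two is optimal. For one output the problem is PSPACE-complete (Theorem~\ref{thm:pspace}).

In Section~\ref{sec:surj} we prove the conjecture on surjectivity (Theorem~\ref{thm:surj}). For $m=1$, surjectivity is certified by two rays and does not depend on the biases~\cite{FGS25}. For $m\ge2$, short certificates do not exist unless the polynomial hierarchy collapses, and the biases matter. Finally, we observe that bijectivity of 2-layer networks, the last question in~\cite{FGS25}, is coNP-complete by classical results on P-matrices (Proposition~\ref{prop:bij}).

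\paragraph{Related Work.}
Network verification is coNP-complete~\cite{Katz17,SL21}. Froese, Grillo, Hertrich and Stargalla~\cite{FGHS26} settled the parameterized questions of~\cite{FGS25} on zonotope containment and on injectivity of deeper networks. Their lower bounds for surjectivity concern one output. Wurm~\cite{Wurm26} observed that first-order properties of the inputs and outputs of a network lie in the polynomial hierarchy, by a theorem of Sontag~\cite{Son85}. He also gave security problems that are complete for $\Sigma_2^{\mathrm P}$ and for $\exists\R$. All of these problems are decidable. Turing completeness is known for recurrent or iterated networks~\cite{SS95,BCW26}, and non-computability is known for training from real data given to finite precision~\cite{CAH22}. Our input is a single feed-forward network with exact rational weights.

Sontag~\cite{Son92} stressed that one-sided inverses may have to be discontinuous, which makes inverse problems different from function approximation. The source of our undecidability is the word problem for groups~\cite{Nov55,Boo59}, in the form of contractibility of loops. This idea is classical. It underlies the undecidability of tasks in distributed computing~\cite{GK99,HR97}, and uncomputable growth was derived from the word problem by Nabutovsky~\cite{Nab95}. Related undecidability results concern extensions of maps~\cite{CKMVW14} and robust zeros of piecewise linear maps~\cite{FK15}. In those works, the topology is part of the given spaces. Here the domain and the target are fixed Euclidean spaces, and all topology has to be generated by one hidden layer.

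\section{Preliminaries}

We write $[\tau]_+=\max\{0,\tau\}$, applied coordinatewise to vectors, and $\clip(\tau;l,u)=\min\{u,\max\{l,\tau\}\}$. Unless stated otherwise, $\|\cdot\|$ and $\dist$ refer to the maximum norm.

\begin{definition}
An $\ell$-layer ReLU network computes a map $A_\ell\circ[\cdot]_+\circ A_{\ell-1}\circ\dots\circ[\cdot]_+\circ A_1$, where the $A_i$ are affine maps. Thus a 2-layer network has one hidden layer.
\end{definition}

\begin{definition}
A \emph{right inverse} of $f\colon\R^d\to\R^m$ is a continuous map $g\colon\R^m\to\R^d$ with $f(g(\vy))=\vy$ for all $\vy\in\R^m$.
\end{definition}

Networks that are inputs of an algorithm have rational weights and biases, encoded in binary. Inverses may have real weights. \Surj{} asks whether a given $\ell$-layer network is surjective, and \RInv{} asks whether it has a right inverse. An identity layer can be appended to any network, so it suffices to prove hardness for $\ell=2$.

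\paragraph{Geometry of ReLU Networks.}
ReLU networks compute exactly the continuous piecewise linear (CPWL) maps with finitely many pieces~\cite{ABMM18}; in fact, two hidden layers suffice~\cite{BHRSY26}. If $\rho\colon\R\to\R$ is CPWL, then $\rho(\langle\vw,\vx\rangle+b)$ is computed by a 2-layer network whose size is linear in the number of pieces of $\rho$. All our hard instances are sums of such \emph{ridge functions}.

Prescribing a weak sign for the input of every neuron defines a closed polyhedron, which we call a \emph{region}. The finitely many regions cover $\R^d$. The network is affine on each region, and both the region and this affine map have polynomial encoding size.

\paragraph{Topology.}
Homotopies of paths always fix the endpoints. We use two standard facts. First, gluing a disk to a connected complex along a loop factors out the normal closure of that loop from the fundamental group. Second, piecewise linear paths that are homotopic in a polyhedron are connected by a piecewise linear homotopy~\cite{Zee64}.

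\paragraph{Logic and Complexity.}
First-order sentences over the ordered field of the reals are decidable~\cite{Tar51}. If a sentence has the form $\forall\vy\,\exists\vx\;\Phi$, where $\Phi$ is a Boolean combination of rational linear inequalities, then deciding it is in $\PiP$~\cite{Son85}.

\section{Undecidability of Right-Invertibility}\label{sec:undec}

For each $N$, the existence of a right inverse with at most $N$ neurons is a first-order sentence. Hence the networks that can be inverted by some ReLU network form a recursively enumerable set. We show that this set is as hard as the halting problem.

\begin{theorem}\label{thm:main}
Given a Turing machine, one can compute a surjective 2-layer ReLU network $f\colon\R^5\to\R^2$ with the following properties.
\begin{enumerate}[a)]
\item If the machine halts on the empty input, then $f$ has a right inverse that is computed by a ReLU network.
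\item Otherwise, for every continuous $g\colon[-1,1]^2\to\R^5$ there is a $\vy\in[-1,1]^2$ with $\|f(g(\vy))-\vy\|>1/8$.
\end{enumerate}
In particular, \RInv{} is undecidable for all fixed $\ell\ge2$, $m\ge2$ and $d\ge m+3$.
\end{theorem}

Think of the first output as time and of the second output as the altitude of a landscape over $\R^3$. A right inverse is then a continuous family of ascending routes from altitude $-\infty$ to $+\infty$, one for each time. Our landscape has a wall followed by a ditch. A route must cross the ditch after the wall and can never descend, so it cannot climb over the wall. It has to use a tunnel. We let the tunnel change over time so that the family of routes becomes a homotopy between two given paths.

We reduce from the following planar form of the word problem.

\begin{center}
\begin{minipage}{0.93\textwidth}
\textsc{Grid Homotopy}\\[3pt]
\begin{tabular}{@{}lp{0.82\textwidth}@{}}
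\textbf{Input:} & A connected finite union $\Gamma$ of edges of the integer grid in $\R^2$, simple closed curves $c_1,\dots,c_k\subseteq\Gamma\cap\{x_1\ge1\}$, and simple paths $\alpha,\beta\subseteq\Gamma$ from $\va$ to $\vb$, where $\va\neq\vb$ are grid points on the line $x_1=0$.\\
\textbf{Question:} & Are $\alpha$ and $\beta$ homotopic in the space $Y$ obtained from $\Gamma$ by gluing a separate disk along each $c_i$?
\end{tabular}
\end{minipage}
\end{center}

\begin{lemma}\label{lem:grid}
The halting problem many-one reduces to \textsc{Grid Homotopy}.
\end{lemma}

The proof is given in Appendix~\ref{app:undec}.

\subsection{The Landscape}

Fix an instance of \textsc{Grid Homotopy}. We write points of $\R^4$ as $(t,\vx)$ with $\vx=(x_1,x_2,z)$, and we place $\Gamma$ in the plane $z=0$ of $\R^3$. Let $R_i\subseteq\R^2$ be the closed region bounded by $c_i$. Define the \emph{domes} $D_i$ and the two \emph{shafts} $S$ by
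\[
D_i=(c_i\times[0,1])\cup(R_i\times\{1\}),\qquad S=(\{\va\}\times[-2,0])\cup(\{\vb\}\times[0,3]).
\]
Each $D_i$ is a disk that meets $\Gamma\cup S$ exactly in its boundary $c_i$. Different domes may intersect, but they will be present at different times. Let $K=2k+1$ and $I=(-\infty,-3K]\cup[-K,K]\cup[3K,\infty)$. The \emph{tunnel} is
\[
T=(\R\times S)\cup(I\times\Gamma)\cup([-3K,-K]\times\alpha)\cup([K,3K]\times\beta)\cup\bigcup_{i=1}^k\bigl([2i-1,2i]\times D_i\bigr).
\]
It is a union of closed faces of the integer grid in $\R^4$. We denote its slice at time $t$ by $T_t$. Thus $T_t=S\cup\alpha$ for $-3K<t<-K$, and $T_t=S\cup\beta$ for $K<t<3K$.

The wall and the ditch are described by $\psi$, and the altitude is $\varphi$:
\[
\psi(z)=\begin{cases}z+2,&z\le-1,\\1,&-1\le z\le2,\\|z-3|,&z\ge2,\end{cases}
\qquad
\varphi(t,\vx)=\begin{cases}\min\{\psi(z),\,4\dist((t,\vx),T)\},&-2\le z\le3,\\\psi(z),&\text{otherwise.}\end{cases}
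\]
The function $\varphi$ is continuous because $\psi(-2)=\psi(3)=0$. It vanishes on $T$ and on the hyperplane $z=3$, and it takes values in $[0,1]$ for $-2\le z\le3$.

\begin{lemma}\label{lem:yes}
If $\alpha$ and $\beta$ are homotopic in $Y$, then for every $\varepsilon>0$ there is a CPWL map $\sigma\colon\R^2\to\R^3$ with $|\varphi(t,\sigma(t,y))-y|\le\varepsilon$ for all $(t,y)\in\R^2$.
\end{lemma}

\begin{proof}
Let $N_i$ be the normal closure of $c_i$ in $\pi_1(\Gamma,\va)$. The kernel of $\pi_1(\Gamma,\va)\to\pi_1(Y,\va)$ is generated by $N_1,\dots,N_k$. Since these subgroups are normal, the kernel is the product $N_k\cdots N_1$. So $[\beta\alpha^{-1}]=\nu_k\cdots\nu_1$ with $\nu_i\in N_i$. The point is that each dome is needed only once, however complicated the homotopy is.

Choose piecewise linear paths $\gamma_i$ in $\Gamma$ that represent $\nu_i\cdots\nu_1[\alpha]$, with $\gamma_0=\alpha$ and $\gamma_k=\beta$. Then $\gamma_{i-1}$ and $\gamma_i$ are homotopic in $\Gamma\cup D_i$. We define a path for every time $t$. For $t\le1$ it is $\alpha$. For $t\in[2i-1,2i]$ it follows a piecewise linear homotopy from $\gamma_{i-1}$ to $\gamma_i$ in $\Gamma\cup D_i$. For $t\in[2i,2i+1]$ it is $\gamma_i$, and for $t\ge2k$ it is $\beta$. Adding the two shafts gives paths $p_t\colon[0,1]\to T_t$ from $(\va,-2)$ to $(\vb,3)$ such that $(t,s)\mapsto p_t(s)$ is CPWL. Put
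\[
\sigma(t,y)=\begin{cases}(\va,\,y-2),&y\le0,\\p_t(y/\varepsilon),&0\le y\le\varepsilon,\\(\vb,\,3+y-\varepsilon),&y\ge\varepsilon.\end{cases}
\]
In the three cases, $\varphi(t,\sigma(t,y))$ equals $y$, $0$ and $y-\varepsilon$, respectively.
\end{proof}

\begin{lemma}\label{lem:no}
Let $G=(t,\vx)\colon[-2,2]^2\to\R^4$ be continuous with
\[
|t(\vy)/K-y_1|\le1/3\quad\text{and}\quad|\varphi(G(\vy))-y_2|\le1/3\qquad\text{for all }\vy\in[-2,2]^2.
\]
Then $\alpha$ and $\beta$ are homotopic in $Y$.
\end{lemma}

\begin{proof}
We first construct a continuous map $\Theta\colon\{\varphi<1\}\to Y$. Let $\Pi\colon T\to Y$ forget the time, collapse the shafts to $\va$ and $\vb$, and send $[2i-1,2i]\times D_i$ to the $i$-th disk. This map is well defined and continuous, since the intervals $[2i-1,2i]$ are disjoint.

Let $\varrho\colon\R\to\R$ be equal to $j$ on $[j-\frac14,j+\frac14]$ for each integer $j$, and affine in between. Let $r\colon\R^4\to\R^4$ apply $\varrho$ to every coordinate. A point within distance $1/4$ of a face of the grid is mapped into that face. If $\varphi(t,\vx)<1$ and $-1\le z\le2$, then $\dist((t,\vx),T)<1/4$, and so $r(t,\vx)\in T$. Define
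\[
\Theta(t,\vx)=\begin{cases}\va,&z\le-1,\\\Pi(r(t,\vx)),&-1\le z\le2,\\\vb,&z\ge2.\end{cases}
\]
The cases agree on their overlaps. Indeed, $r$ preserves the values $z=-1$ and $z=2$, and at these values $T$ consists only of the shaft at $\va$ and the shaft at $\vb$, respectively.

Next we locate the image of $G$. For $y_2=2$ we have $\varphi(G(\vy))>1$, and hence $z(\vy)>3$. On the rectangle $1/2\le y_2\le2$ we have $\varphi(G(\vy))>0$, and hence $z(\vy)\ne3$. By connectedness, $z(\vy)>3$ on this whole rectangle, in particular for $y_2=1/2$. For $y_2=-1/2$ we have $\varphi(G(\vy))<0$, and hence $z(\vy)<-2$.

On the strip $|y_2|\le1/2$ we have $\varphi(G(\vy))\le5/6$. So $\Theta\circ G$ is defined on the strip. It equals $\va$ on the bottom side and $\vb$ on the top side. On the left side $y_1=-2$, we have $t(\vy)\in[-\frac73K,-\frac53K]$. Since $|\varrho(t)-t|\le1/4$, it follows that $-3K<\varrho(t(\vy))<-K$. Hence the left side is mapped to a path from $\va$ to $\vb$ inside the arc $\alpha$, and such a path is homotopic to $\alpha$. In the same way, the right side is mapped to a path homotopic to $\beta$. Thus $\Theta\circ G$ yields the required homotopy.
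\end{proof}

\subsection{One Hidden Layer}

It remains to replace $\varphi$ by a 2-layer network. Approximation on a compact set is not enough, because a route could walk around the wall far away. We need the following global statement. With real weights it is known~\cite{Ito92,vN24}. Rounding weights does not preserve uniform approximation on all of $\R^n$, so we give a proof in Appendix~\ref{app:undec}.

\begin{lemma}\label{lem:approx}
Let $h\colon\R^n\to\R$ be continuous with compact support, and let $\varepsilon>0$. Then there is a 2-layer ReLU network $q$ with rational weights and biases such that $|h(\vx)-q(\vx)|\le\varepsilon$ for all $\vx\in\R^n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an instance of \textsc{Grid Homotopy} by Lemma~\ref{lem:grid}, and let $\varepsilon=1/36$. The function $h(t,\vx)=\psi(z)-\varphi(t,\vx)$ vanishes at distance at least $1/4$ from $T$. Hence it vanishes for $\vx$ outside a bounded set. Moreover, $T_t=S\cup\Gamma$ for $|t|\ge3K$. So for $|t|\ge3K+1$, the value $h(t,\vx)$ equals a function $h_\infty(\vx)$ that does not depend on $t$. Thus $h_\infty$ has compact support in $\R^3$, and $h-h_\infty$ has compact support in $\R^4$.

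By Lemma~\ref{lem:approx}, applied to these two functions, there is a rational 2-layer network $q$ with $|h-q|\le\varepsilon$ on $\R^4$. For a given $q$, this inequality is a first-order sentence. So we can find $q$ by enumerating all rational 2-layer networks. Define the 2-layer network
\[
F(t,\vx,v)=\bigl(\,t/K,\;\;\psi(z)-q(t,\vx)+\clip(v;-2\varepsilon,2\varepsilon)\,\bigr)
\]
and output $f=F/2$. We have $|F_2-\varphi|\le3\varepsilon=1/12$ everywhere. Since $F_2-\psi(z)$ is bounded, the intermediate value theorem shows that $F$ is surjective.

Suppose that the machine halts. Take $\sigma$ from Lemma~\ref{lem:yes}. For $\vy\in\R^2$, set
\[
t=Ky_1,\qquad\vx=\sigma(t,y_2),\qquad v=y_2-\psi(z)+q(t,\vx).
\]
Then $|v|\le|y_2-\varphi(t,\vx)|+\varepsilon\le2\varepsilon$, and so $F(t,\vx,v)=\vy$. This is a CPWL right inverse of $F$. Precomposing it with $\vy\mapsto2\vy$ gives one for $f$.

Conversely, suppose that a continuous $g$ satisfies $\|f(g(\vy))-\vy\|\le1/8$ on $[-1,1]^2$. Then $\|F(g(\vy/2))-\vy\|\le1/4$ on $[-2,2]^2$. Since $1/4+1/12=1/3$, the first four coordinates of $g(\vy/2)$ satisfy the assumption of Lemma~\ref{lem:no}. Hence the machine halts.

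For other dimensions, take the product of $f$ with the identity on $\R^{m-2}$ and add unused inputs. The new network has a right inverse if and only if $f$ has one.
\end{proof}

The fifth input $v$ only absorbs errors. Without it, the same proof shows that approximate inversion is undecidable for networks $\R^4\to\R^2$.

\subsection{Size and Stability of Inverses}

\begin{corollary}\label{cor:growth}
For every computable function $B\colon\N\to\N$, there is a 2-layer ReLU network $f\colon\R^5\to\R^2$, of some encoding size $s$, with the following properties. Some ReLU network is an exact right inverse of $f$. However, every continuous $g\colon[-1,1]^2\to\R^5$ with $\|f(g(\vy))-\vy\|\le1/10$ for all $\vy$ has Lipschitz constant greater than $B(s)$, and it is not computed by any ReLU network with at most $B(s)$ neurons.
\end{corollary}

\begin{proof}
Suppose that the claim fails for some $B$; we may assume $B\ge1$. We decide the halting problem. Compute $f$ by Theorem~\ref{thm:main} and a Lipschitz bound $L\ge1$ for $f$. Triangulate $[-1,1]^2$ with triangles of diameter at most $1/(40LB(s))$. Test whether error at most $1/8$ on the square is achieved by a network with at most $B(s)$ neurons, or by a continuous map that is affine on every triangle. Both tests are first-order sentences.

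If the machine does not halt, both tests fail. If it halts, then by assumption some $g$ with error at most $1/10$ has at most $B(s)$ neurons or is $B(s)$-Lipschitz. In the former case, the first test succeeds. In the latter case, the affine interpolation of $g$ at the vertices has error at most $1/10+1/40=1/8$, and the second test succeeds.
\end{proof}

The requirement on $g$ in Corollary~\ref{cor:growth} is a verification property that can be checked for each rational candidate network. Thus no algorithm decides whether such a specification can be met by a ReLU network of unrestricted size.

\section{PSPACE-Completeness for One Output}\label{sec:pspace}

For $m=1$, a right inverse is a single ascending route, and only connectivity matters. We start with a characterization.

\begin{lemma}\label{lem:chain}
A ReLU network $f\colon\R^d\to\R$ has a right inverse if and only if there are regions $P_1,\dots,P_r$ such that
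\begin{enumerate}[a)]
\item $f$ is unbounded below on $P_1$ and unbounded above on $P_r$, and
\item the intervals $J_i=f(P_i\cap P_{i+1})$, $1\le i<r$, are nonempty and satisfy $\inf J_i<\sup J_j$ for all $i<j$.
\end{enumerate}
In this case, $f$ has a CPWL right inverse.
\end{lemma}

\begin{proof}
Let $g$ be a right inverse. The closed sets $g^{-1}(P)$, for regions $P$, cover $\R$. Choose $P_1$ such that $g^{-1}(P_1)$ is unbounded below. Suppose that $P_i$ has been chosen. If $g^{-1}(P_i)$ is unbounded above, stop. Otherwise let $y_i$ be its maximum, and choose $P_{i+1}$ such that $g^{-1}(P_{i+1})$ contains points $y>y_i$ arbitrarily close to $y_i$. Then $y_i\in J_i$, and the $y_i$ are strictly increasing. So no region is repeated, the process stops, and a) and b) hold.

Conversely, the $J_i$ are closed intervals, so b) allows us to choose $y_1<\dots<y_{r-1}$ with $y_i\in J_i$. (Take $y_i=\max\{\inf J_i,\,y_{i-1}+\eta\}$ with $y_0$ sufficiently negative and $\eta>0$ sufficiently small.) Choose $\vx_i\in P_i\cap P_{i+1}$ with $f(\vx_i)=y_i$. Join consecutive points by segments. By a), we can prepend a ray in $P_1$ and append a ray in $P_r$ along which $f$ tends to $-\infty$ and $+\infty$. (If $r=1$, both rays start at the same point.) The function $f$ maps this polygonal curve bijectively onto $\R$, and its inverse is CPWL.
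\end{proof}

\begin{theorem}\label{thm:pspace}
For every $\ell\ge2$, \RInv{} with $m=1$ is PSPACE-complete.
\end{theorem}

\begin{proof}[Proof sketch]
For containment, guess the regions of Lemma~\ref{lem:chain} one at a time. Store only the current region and the largest value $\inf J_i$ seen so far. This value is $-\infty$ or the optimum of a linear program of polynomial size. So the problem is in NPSPACE, which equals PSPACE~\cite{Sav70}.

For hardness, we again use a wall and a ditch. The tunnel now consists of those edges of the Boolean cube that join satisfying assignments of a formula. The full reduction is given in Appendix~\ref{app:pspace}.
\end{proof}

\section{Surjectivity and Bijectivity}\label{sec:surj}

\subsection{$\PiP$-Completeness of Surjectivity}

Surjectivity says that for all $\vy$ there are an input and values of the neurons that satisfy a Boolean combination of linear constraints. So \Surj{} is in $\PiP$ by~\cite{Son85}; see also~\cite{Wurm26}. For hardness, we use a problem studied by Eggermont and Woeginger~\cite{EW13}. Appendix~\ref{app:surj} contains a short proof of the version that we need.

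\begin{lemma}\label{lem:subset}
The following problem is $\PiP$-hard. Given positive integers $a_1,\dots,a_n$ with sum $A$ and integers $0\le L<U\le A$, decide whether every integer $S$ with $L<S<U$ is the sum of a subset of the $a_i$.
\end{lemma}

We must cover the whole plane in the positive case, and still leave a hole for a single missing integer in the negative case. To this end, we let the fibres of the first output split into two sheets. On one sheet the second output is unbounded below, and on the other it is unbounded above. The two ranges overlap unless the first output encodes a missing integer.

\begin{theorem}\label{thm:surj}
For every $\ell\ge2$ and every fixed $m\ge2$, \Surj{} is $\PiP$-complete.
\end{theorem}

\begin{proof}
It suffices to prove hardness for $m=2$, since further coordinates can be passed through unchanged. Take an instance as in Lemma~\ref{lem:subset}. Put $\delta=1/(40A)$ and
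\[
D=(-\infty,A+L]\cup\{2A\}\cup[2A+U,\infty).
\]
Let $\chi(t)=A/2+1/4$ for $t\le0$ and $\chi(t)=-\min\{1,\dist(t,D)\}$ for $t\ge1$, and let $\chi$ be affine on $[0,1]$. Note that $\chi(1)=0$ and that $\chi$ has a bounded number of pieces.

The network has inputs $s,t\in\R$ and $\vx\in\R^n$. Write $\xi_i=\clip(x_i;0,1)$ and define
\begin{align*}
V&=\chi(t)-\min\{|s|,1\}-\sum_{i}a_i\min\{\xi_i,1-\xi_i\},\\
E&=[\,|t|-2|s|\,]_+=\tfrac12|t+2s|+\tfrac12|t-2s|-2|s|,\\
f_1&=|t|-|s|+\sum_ia_i\xi_i,\qquad\qquad f_2=V+\delta(3E-t).
\end{align*}
Both outputs are sums of $O(n)$ ridge functions, so $f=(f_1,f_2)$ is a 2-layer network of polynomial size. The function $V$ is bounded.

Fix $y_1$ and put $\lambda=y_1-\sum_ia_i\xi_i$. The equation $f_1=y_1$ reads $|t|=\lambda+|s|$. On its solution set, $E=[\lambda-|s|]_+$ is bounded, and hence so is $f_2+\delta t$.

If $y_1\le A$, take $\xi_i=1$ for all $i$. Then $\lambda\le0$, and the curve $s=|t|-\lambda$, $t\in\R$, lies in the solution set. Along it, $f_2$ attains every real value.

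If $y_1>A$, then $\lambda>0$ for all $\vx$. The solution set consists of the \emph{upper sheet} $t=\lambda+|s|$ and the \emph{lower sheet} $t=-\lambda-|s|$. Both are graphs over $(s,\vx)$ and thus connected. So $f_2$ maps the upper sheet onto an interval that is unbounded below, and the lower sheet onto an interval that is unbounded above.

\emph{Suppose that every integer strictly between $L$ and $U$ is a subset sum.} Let $y_1>A$. We show that the two intervals intersect. On the lower sheet, take $\xi_i=1/2$ for all $i$ and $s=\max\{\lambda,1\}$. Then $V=-3/4$, $E=0$ and $|t|\le2y_1$. Hence
\[
f_2\le-3/4+2\delta y_1.
\]
For the upper sheet, let $y'$ be an integer nearest to $y_1$, and let $S=y'-2A$. There is a $\xi\in\{0,1\}^n$ with $y'-\sum_ia_i\xi_i\in D$: take all ones if $S\le L$, all zeros if $S\ge U$, and a subset with sum $S$ otherwise. With this $\xi$ and $s=0$, we get $E=t=\lambda\ge y_1-A$ and $\dist(t,D)\le1/2$. So $V=\chi(t)\ge-1/2$, and
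\[
f_2\ge-1/2+2\delta(y_1-A)>-3/4+2\delta y_1.
\]
Thus the intervals intersect, and $f$ is surjective.

\emph{Suppose that an integer $S$ with $L<S<U$ is not a subset sum.} Let $y_1=2A+S$, so that $A<y_1\le3A$. On the lower sheet, $t<0$ and $V\ge-3/4$, and so $f_2\ge-3/4$.

Now consider a point of the upper sheet; it has $t\ge A+S\ge1$. Round $\xi$ to a nearest $\bar\xi\in\{0,1\}^n$, and let $\bar t=y_1-\sum_ia_i\bar\xi_i$. This is an integer in $[A+S,2A+S]$ different from $2A$. Hence $\dist(\bar t,D)\ge1$ and $\chi(\bar t)=-1$. Moreover,
\[
|t-\bar t|\le|s|+\sum_ia_i\min\{\xi_i,1-\xi_i\}.
\]
On $[1,\infty)$, the function $\chi$ is nonpositive and $1$-Lipschitz. The first property gives $V\le-1$ if $|s|\ge1$, and the second gives $V\le-1$ if $|s|<1$. Since $E\le3A$, we obtain $f_2\le-1+9/40<-3/4$. So $f$ misses $(y_1,y_2)$ for every $y_2$ strictly between $-31/40$ and $-3/4$.
\end{proof}

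Deleting all biases from these networks leaves the map $(|t|-|s|,\,\delta(3E-t))$. This map is surjective, because for $\lambda>0$ both sheets attain the value $2\delta\lambda$. So, unlike for $m=1$, surjectivity for $m\ge2$ cannot be read off from the network without biases.

\subsection{Bijectivity}

When $d=m$, topology forces a right inverse to be two-sided, and the problem becomes much easier. The lower bound below combines two known theorems.

\begin{proposition}\label{prop:bij}
For a ReLU network $f\colon\R^d\to\R^d$, injectivity, bijectivity and right-invertibility are equivalent. For every $\ell\ge2$, deciding these properties for $\ell$-layer networks is coNP-complete.
\end{proposition}

\begin{proof}
Let $f$ be injective. Its image is open by invariance of domain, and closed as a finite union of polyhedra. So $f$ is bijective. Its inverse is affine on each of these polyhedra and hence continuous. Conversely, a right inverse $g$ is injective, so its image is open. This image is $\{\vx\mid g(f(\vx))=\vx\}$, which is also closed. Thus $g$ is bijective, and so is $f$.

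Injectivity is in coNP~\cite{FGS25}. The 2-layer network $\vx\mapsto[\vx]_+-\mathbf M[-\vx]_+$ is bijective if and only if all principal minors of $\mathbf M$ are positive~\cite{STW58,Mur72}. Deciding the latter is coNP-complete~\cite{Cox94}.
\end{proof}

\section{Conclusion}

We determined the complexity of surjectivity and right-invertibility of ReLU networks for every output dimension. Passing from one output to two moves surjectivity from NP to the second level of the polynomial hierarchy. It moves right-invertibility from PSPACE to undecidability, and this already happens with five inputs, one hidden layer and constant accuracy. The following questions remain open.
\begin{itemize}
\item[--] For $m\ge2$, right-invertibility is decidable if $d\le m$ (it is impossible if $d<m$) and undecidable if $d\ge m+3$. What happens for $d=m+1$ and $d=m+2$?
\item[--] Our surjectivity reduction uses biases and exponentially large numbers. Is the case $m=2$ of 2-layer networks still $\PiP$-hard without biases, or with weights encoded in unary?
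\item[--] Which conditions on an architecture, beyond $d=m$, guarantee that every right-invertible network has an inverse of computably bounded size?
\end{itemize}

\appendix
\section{Appendix}

\subsection{Appendix to Section~\ref{sec:undec}}\label{app:undec}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
By the Novikov--Boone theorem~\cite{Nov55,Boo59}, we can compute a finite group presentation and a word that is trivial in the group if and only if the machine halts. Form the presentation complex. Attach one end of a cylinder along the loop spelled by the word, and triangulate so that the free end is a cycle of length three. We obtain a connected two-dimensional simplicial complex $X$ on vertices $1,\dots,n$, in which the cycle through $1,2,3$ is contractible if and only if the machine halts.

Number the edges $\{i,j\}$ of $X$ by $1,\dots,M$ in nondecreasing order of $|i-j|$. Represent vertex $i$ by the horizontal bar $[0,M+1]\times\{i\}$. Represent the edge $\{i,j\}$, $i<j$, with number $e$ by the vertical segment $\{e\}\times[i,j]$. Let $\Gamma$ be the union of all bars and segments.

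For each triangle $i<j<l$ of $X$, join its three vertical segments along the bars $i,j,l$ to form a closed curve. The segment of $\{i,l\}$ lies strictly to the right of the other two, so this curve is simple. These are the curves $c_1,\dots,c_k$. Let $\va=(0,1)$ and $\vb=(0,3)$. The path $\alpha$ runs along bar $1$, the segment of $\{1,3\}$, and bar $3$. The path $\beta$ runs along bar $1$, the segment of $\{1,2\}$, bar $2$, the segment of $\{2,3\}$, and bar $3$. Both paths are simple.

Let $\widetilde Y$ be defined like $Y$, except that each vertical segment meets only the two bars at its ends. Contracting the bars is a homotopy equivalence $\widetilde Y\to X$. It maps $\alpha$ to the edge $13$ and $\beta$ to the path $123$. The space $Y$ arises from $\widetilde Y$ by identifying finitely many pairs of points, one pair per crossing. Each identification replaces the fundamental group by its free product with $\mathbb Z$. So $\pi_1(\widetilde Y)\to\pi_1(Y)$ is injective. Hence $\alpha$ and $\beta$ are homotopic in $Y$ if and only if the cycle through $1,2,3$ is contractible in $X$.
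\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
A continuous function $\rho\colon\R\to\R$ with compact support is a uniform limit of CPWL functions with rational data. So it suffices to approximate $h$ uniformly by finite sums of functions $\rho(\langle\vw,\vx\rangle)$ with such $\rho$ and $\vw\in\Q^n$.

By mollification, we may assume that $h$ is smooth. Then $h(\vx)=\operatorname{Re}\int\hat h(\vw)e^{\mathrm i\langle\vw,\vx\rangle}\,d\vw$ with $\hat h$ continuous and integrable. Put $C=1+\int|\hat h|$, and let $B$ be any ball containing the support of $h$. A Riemann sum over a fine grid in a large cube gives
\[
p(\vx)=\sum_j\operatorname{Re}\bigl(\gamma_je^{\mathrm i\langle\vw_j,\vx\rangle}\bigr)\quad\text{with}\quad|p-h|\le\varepsilon\text{ on }B,\quad\sum_j|\gamma_j|\le C,\quad\max_j|\gamma_j|\le\varepsilon/n.
\]
We choose the sample points $\vw_j$ rational and such that any $n$ of them are linearly independent.

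Multiply the $j$-th summand by $\kappa(\langle\vw_j,\vx\rangle)$, where $\kappa\colon\R\to[0,1]$ is continuous, has compact support, and equals $1$ on a long interval. If this interval is long enough, the resulting function $q$ agrees with $p$ on $B$. Moreover, $|q|\le C$ everywhere. Each summand of $q$ vanishes outside a slab, and any $n$ of these slabs have bounded intersection. So outside some ball $B'\supseteq B$, fewer than $n$ summands are nonzero at each point, and $|q|\le\varepsilon$. Thus $|q-h|\le C$ on the shell $B'\setminus B$, and $|q-h|\le\varepsilon$ everywhere else.

Repeat the construction with $B'$ in place of $B$, and so on. This yields $q_1,\dots,q_J$ whose shells are disjoint. Their average differs from $h$ by at most $\varepsilon+C/J$ on all of $\R^n$. Since $\varepsilon$ and $J$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Appendix to Section~\ref{sec:pspace}}\label{app:pspace}

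\begin{proof}[Proof of hardness in Theorem~\ref{thm:pspace}]
The following problem is PSPACE-complete~\cite{GKMP09}. Given a 3-CNF formula and two satisfying assignments $\va,\vb\in\{0,1\}^n$, decide whether they are joined by a sequence of satisfying assignments in which consecutive members differ in one variable. We may assume that each clause has between one and three literals, on distinct variables.

Let $H_\va$ and $H_\vb$ be the affine functions on $\R^n$ that give the Hamming distances to $\va$ and $\vb$ on $\{0,1\}^n$. Consider the following pairs of an affine function of $(\vx,z)\in\R^{n+1}$ and a compact set:
\begin{itemize}
\item[--] $x_i$ with $\{0,1\}$, for each variable;
\item[--] twice the sum of the literal values ($x_i$ or $1-x_i$) with $[2,6]$, for each clause;
\item[--] $2(H_\va(\vx)-nz)$ with $[-4n,0]$, and $2(H_\vb(\vx)-n(2-z))$ with $[-4n,0]$.
\end{itemize}
Let $N$ be the number of pairs $(l,Z)$, and let $P(\vx,z)=\sum\min\{1,\dist(l(\vx,z),Z)\}$. Then $0\le P\le N$, and $P$ is $4n$-Lipschitz in $z$. Each $l$ depends on $\vx$. So a generic, sufficiently distant point $\vx^*$ satisfies $P(\vx^*,z)=N$ for all $z\in[2,3]$.

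Put $W=N+4n+1$. Let $\psi$ vanish on $[0,2]$, decrease affinely on $[2,3]$ to $\psi(3)=0.6-N-W$, and have slope $W$ outside $[0,3]$. The 2-layer network is
\[
f(\vx,z,v)=Q(\vx,z)+\clip(v;0,W),\qquad\text{where }Q=P+\psi.
\]

Suppose that $\va$ and $\vb$ are joined. Consider the following polygonal path in $\R^{n+1}$. It runs from $(\va,0)$ to $(\va,1)$, then along the edges of the cube given by the sequence to $(\vb,1)$, and then to $(\vb,2)$. On this part, at most one term of $P$ is nonzero at a time, and $0\le Q\le0.5$. The path continues straight to $(\vb,2.5)$, then to $(\vx^*,2.5)$, and then to $(\vx^*,3)$. On these three segments $0.6-W\le Q\le0$. This follows from three facts: $P(\vb,2)=0$, the slope of $\psi$ on $[2,3]$ is less than $-4n$, and $0.6-W\le\psi(2.5)\le-N$.

Parametrize the whole path by $y\in[0.5,0.6]$ and set $v=y-Q$. Then $v\in[0,W]$, and so $f=y$. The path starts at $(\va,0,0.5)$ and ends at $(\vx^*,3,W)$. For $z\le0$ and for $z\ge3$, the function $f$ increases in $z$ with slope at least $W-4n>0$. So adding two rays in the $z$-direction yields a right inverse.

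Conversely, let $y\mapsto(\vx(y),z(y),v(y))$ be a right inverse. The function $f$ is bounded below for $z\ge0$ and bounded above for $z\le3$. Hence $z(y)<0$ for very negative $y$, and $z(y)>3$ for large $y$. Choose $y^*$ with $z(y^*)=3$. Then $y^*\le N+\psi(3)+W=0.6$. There is an interval $[y_0,y_1]$ with $y_1<y^*$ on which $z$ runs from $0$ to $2$ without leaving $[0,2]$. On this interval, $P\le f\le0.6$.

Let $y\in[y_0,y_1]$, and let $\bar\vx\in\{0,1\}^n$ be any coordinatewise nearest rounding of $\vx(y)$. Then $\|\vx(y)-\bar\vx\|_1\le0.6$. In particular, at most one coordinate of $\vx(y)$ equals $1/2$, so any two roundings are equal or adjacent. If $\bar\vx$ violated a clause, the term of that clause in $P$ would be at least $2-1.2>0.6$. So $\bar\vx$ is satisfying. At $y_0$ we have $H_\va(\vx(y_0))\le0.3$, hence $H_\va(\bar\vx)\le0.9$ and $\bar\vx=\va$. Likewise, $\bar\vx=\vb$ at $y_1$.

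For each vertex of the cube, the set of $y\in[y_0,y_1]$ for which it is a rounding of $\vx(y)$ is closed. These finitely many sets cover a connected interval, and two of them meet only if the vertices are adjacent. So $\va$ and $\vb$ are joined.
\end{proof}

\subsection{Appendix to Section~\ref{sec:surj}}\label{app:surj}

\begin{proof}[Proof of Lemma~\ref{lem:subset}]
Deciding $\forall\mathbf u\in\{0,1\}^k\;\exists\mathbf v\colon\Phi(\mathbf u,\mathbf v)$ for a 3-CNF formula $\Phi$ is $\PiP$-complete~\cite{Sto76}. We start from the textbook reduction to \textsc{Subset Sum}, which uses one decimal digit per variable and per clause. Each literal gets a number with digit $1$ at its variable and at every clause containing it. Each clause gets two further numbers with a single digit $1$ at that clause. The target $Z$ has digit $1$ at every variable and digit $3$ at every clause. No carries occur. So a set of literal numbers can be completed by clause numbers to the sum $Z$ if and only if it describes a satisfying assignment.

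Multiply all numbers by $2^k$, and add $2^{i-1}$ to the number of the positive literal $u_i$, for $i=1,\dots,k$. The added parts sum to less than $2^k$. Hence $2^kZ+\sum_iu_i2^{i-1}$ is a subset sum if and only if $\Phi(\mathbf u,\cdot)$ is satisfiable. Take $L=2^kZ-1$ and $U=2^k(Z+1)$. The original numbers sum to more than $Z$, so $U\le A$.
\end{proof}

\end{document}
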